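\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newcommand{\id}{\operatorname{id}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\GG}{\mathbb{G}}

\begin{document}

\title{Affine varieties which are quantum homogeneous spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $k$ be an algebraically closed field of characteristic $0$. We classify the affine commutative $k$-algebras which occur as quantum homogeneous spaces of pointed Hopf algebras. They are exactly the algebras built from a Laurent polynomial ring by repeatedly adjoining an indeterminate or a root of a monic polynomial. In particular every affine hypersurface occurs, whatever its singularities. This answers a question of Kr\"ahmer and Tabiri for pointed Hopf algebras. We also prove a conjecture of Brown and Tabiri on plane curves, and realise every complete intersection whose leading forms are a regular sequence, using Hopf algebras which need not be pointed.
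\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
A right coideal subalgebra $B$ of a Hopf algebra $H$ is a \emph{quantum homogeneous space} if $H$ is faithfully flat over $B$ on both sides; the theory goes back to Takeuchi \cite{Ta} and Masuoka \cite{Mas}. Homogeneous spaces of algebraic groups are smooth, and one may ask which new varieties appear when $B$ stays commutative but $H$ does not. If $H$ is connected of finite Gel'fand-Kirillov dimension, none do: Brown and Gilmartin \cite[\S3.3]{BG} show that $B$ is then a polynomial algebra.

Once group-like elements are allowed, singularities occur. Cusps are quantum homogeneous spaces of pointed Hopf algebras constructed by Goodearl and Zhang \cite{GZ}; see \cite{Kr}. Kr\"ahmer and Tabiri \cite{KT} realised the nodal cubic, and asked \emph{which affine varieties are quantum homogeneous spaces}. The furthest advance known to us is due to Brown and Tabiri \cite{BT}. To a plane curve $g(x)=f(y)$ they attach a pointed Hopf algebra $A(g,f)$, and conjecture that it contains the curve as a quantum homogeneous space. They prove this when each of $g$ and $f$ has degree at most $5$ or is a power of the variable.

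\subsection{}
Our main result answers the question for pointed Hopf algebras, the class to which all these examples belong. Call a commutative algebra $B$ \emph{triangular} if there is a chain
\[
k[z_1^{\pm1},\dots,z_r^{\pm1}]=B_0\subseteq B_1\subseteq\dots\subseteq B_N=B \qquad (r,N\geq0)
\]
in which each $B_i$ is either the polynomial ring $B_{i-1}[x]$, or $B_{i-1}[x]/(f)$ with $f$ monic of positive degree.

\begin{theorem}\label{main}
Let $k$ be an algebraically closed field of characteristic $0$, and let $B$ be an affine commutative $k$-algebra. The following are equivalent.
\begin{enumerate}
\item $B$ is isomorphic to a quantum homogeneous space of a pointed Hopf algebra $H$.
\item $B$ is triangular.
\end{enumerate}
When these hold, $H$ can be chosen affine, with finitely generated abelian group of group-likes, and with counit restricting to any prescribed character of $B$.
\end{theorem}

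The two implications are proved in \S\ref{flags} and \S\ref{construct}. Each has immediate geometric consequences.

\begin{corollary}\label{cor}
\begin{enumerate}
\item For every nonconstant $f\in k[x_1,\dots,x_N]$, the algebra $k[x_1,\dots,x_N]/(f)$ is a quantum homogeneous space of a pointed Hopf algebra. In particular this holds for every plane curve.
\item An affine commutative quantum homogeneous space of a pointed Hopf algebra is a local complete intersection with free canonical module.
\end{enumerate}
\end{corollary}

By (2), there are smooth affine curves which do not occur (Example \ref{non}). The methods also apply to the particular Hopf algebras of \cite{BT}, whose definition is recalled in \S\ref{BTsec}.

\begin{theorem}\label{BT}
The Brown--Tabiri conjecture holds: for all $g,f$ of degree at least $2$ with $g(0)=f(0)=0$, the algebra $k[x,y]/(g(x)-f(y))$ is a quantum homogeneous space of $A(g,f)$.
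\end{theorem}

\subsection{Beyond pointed Hopf algebras}
The \emph{leading form} of a polynomial is its homogeneous component of highest degree.

\begin{theorem}\label{ci}
Suppose that the leading forms of $f_1,\dots,f_c\in k[x_1,\dots,x_N]$ are a regular sequence. Then $k[x_1,\dots,x_N]/(f_1,\dots,f_c)$ is a quantum homogeneous space of an affine Hopf algebra, whose counit may be taken to restrict to any prescribed character.
\end{theorem}

This covers the cones over all projective complete intersections. It also covers algebras which are not triangular (Example \ref{three}). We do not obtain a classification for arbitrary Hopf algebras; see \S\ref{open}.

\subsection{Methods}
The starting point is the method of \cite{BG}: combine Masuoka's theorem with a filtration by coideals, and read off polynomial generators from the associated graded algebra. In the commutative case this gives complete flags of coideal subalgebras \cite[\S3.1]{BG}. We construct such flags in the pointed case. Each step has an associated graded algebra which is a polynomial or a truncated polynomial extension, and the truncations produce the monic equations. Related PBW theorems for coideal subalgebras, under different hypotheses, are due to Kharchenko \cite{Kh} and Zhou \cite{Zh}.

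For the converse we prescribe the flag, and form a universal coacting bialgebra in the manner of Manin \cite{Man}. As in \cite{BT}, the equations of $B$ are made central and then factored out. The difficulty is to show that the universal object does not collapse. In place of a PBW basis, which is the route taken in \cite{BT}, we use finite dimensional modules. These come from Childs' linearisation of forms \cite{Ch}, by the procedure used in \cite{BH,HUB} to build Ulrich modules. Flatness is then proved by comparing fibre dimensions, an idea used for comodule algebras by Skryabin \cite{Sk}.

\subsection{Layout and notation}
Definitions are collected in \S\ref{basic}, and flags are constructed in \S\ref{flags}. The two tools for the converse are in \S\ref{tools}. They are applied to pointed Hopf algebras in \S\ref{construct} and to complete intersections in \S\ref{cisec}. Examples and questions follow in \S\ref{examples} and \S\ref{open}.

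The field $k$ is always algebraically closed of characteristic $0$. Hopf algebras have bijective antipode $S$, which is automatic in the pointed case \cite[5.2.11]{Mo}. The group of group-likes of $H$ is $G(H)$. Comodules are right comodules, and we use Sweedler notation.

\section{Basic definitions}\label{basic}

\subsection{Quantum homogeneous spaces}
A subalgebra $T$ of $H$ is a \emph{right coideal subalgebra} if $\Delta(T)\subseteq T\otimes H$. An ideal $I$ of $T$ is \emph{costable} if $\Delta(I)\subseteq I\otimes H$. The space $T\cap kG(H)$ is spanned by $T\cap G(H)$, so Masuoka's theorem takes the following form.

\begin{theorem}[{\cite[Theorem 1.3(1)]{Mas}}]\label{masuoka}
Let $T$ be a right coideal subalgebra of a pointed Hopf algebra $H$. If $T\cap G(H)$ is a group, then $T$ is a quantum homogeneous space of $H$.
\end{theorem}

The next two lemmas are standard.

\begin{lemma}\label{simple}
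The only costable ideals of a quantum homogeneous space $T$ are $0$ and $T$.
\end{lemma}
\begin{proof}
Let $I\ne0$ be costable. Since $u=\sum\epsilon(u_1)u_2$ for $u\in I$, some $v\in I$ has $\epsilon(v)=1$. Then $1=\sum v_1S(v_2)\in IH$. Thus $(T/I)\otimes_TH=0$, and $I=T$ by faithful flatness.
\end{proof}

\begin{lemma}\label{quotient}
Let $P$ be a commutative quantum homogeneous space of $H$. Let $I$ be an ideal of $P$ generated by elements $f$ which are central in $H$ and satisfy $\Delta(f)=f\otimes g_f+1\otimes f$, with $g_f\in G(H)$. Then $IH$ is a Hopf ideal, and $P/I$ is a quantum homogeneous space of $H/IH$. If $H$ is pointed, so is $H/IH$, and $G(H/IH)$ is the image of $G(H)$.
\end{lemma}
\begin{proof}
The ideal $IH=HI$ is a coideal, and $S(IH)=IH$ because $S(f)=-fg_f^{-1}$. Faithful flatness gives $IH\cap P=I$. The module $H/IH=(P/I)\otimes_PH=H\otimes_P(P/I)$ is faithfully flat over $P/I$ on both sides, by base change. The last claim is \cite[5.3.5]{Mo}.
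\end{proof}

\subsection{Triangular systems}\label{systems}
Put
\[
P_i=k[z_1^{\pm1},\dots,z_r^{\pm1},x_1,\dots,x_i],\qquad P=P_N.
\]

\begin{definition}
A \emph{triangular system} is a sequence $f_1,\dots,f_N$ in which $f_i\in P_i$ is monic in $x_i$, of degree $n_i\geq1$.
\end{definition}

By lifting the monic polynomials in the chain, and taking $f_i=x_i$ at the polynomial steps, every triangular algebra can be written as
\begin{equation}\label{pres}
B=P/(f_i:i\in J)
\end{equation}
for a triangular system and a subset $J\subseteq\{1,\dots,N\}$.

Each $x_i$ is integral over $P_{i-1}[f_i]$. So $P$ is a finite module over
\[
R=k[z_1^{\pm1},\dots,z_r^{\pm1},f_1,\dots,f_N].
\]
By comparing dimensions, $R$ is the coordinate ring of the group $(k^\times)^r\times k^N$, with coordinates $z_j,f_i$.

\section{Flags of quantum homogeneous spaces}\label{flags}

The following theorem gives (1)$\Rightarrow$(2) in Theorem \ref{main}.

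\begin{theorem}\label{flag}
Let $B$ be an affine commutative quantum homogeneous space of a pointed Hopf algebra $H$, and put $\Gamma=B\cap G(H)$.
\begin{enumerate}
\item $\Gamma$ is a finitely generated abelian group.
\item There is a chain $k\Gamma=T_0\subseteq T_1\subseteq\dots\subseteq T_m=B$ of quantum homogeneous spaces of $H$, in which each $T_i$ is isomorphic over $T_{i-1}$ to $T_{i-1}[x]$, or to $T_{i-1}[x]/(f)$ with $f$ monic.
\item $B$ is triangular.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) For $g\in\Gamma$ the ideal $gB$ is costable, so $gB=B$ by Lemma \ref{simple}. Hence $\Gamma$ is an abelian group. By Theorem \ref{masuoka}, every right coideal subalgebra between $k\Gamma$ and $B$ is a quantum homogeneous space. In particular, for each ideal $I$ of $k\Gamma$ we have $IB\cap k\Gamma\subseteq IH\cap k\Gamma=I$. As $B$ is noetherian, so is $k\Gamma$, and therefore $\Gamma$ is finitely generated.

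(2) Choose a finite dimensional right coideal of $H$ which generates the algebra $B$. Since $H$ is pointed, it has a basis $w_1,\dots,w_m$ with
\[
\Delta(w_i)\in w_i\otimes g_i+\sum_{l<i}w_l\otimes H,\qquad g_i\in G(H).
\]
So $T_i=k\Gamma[w_1,\dots,w_i]$ is a right coideal subalgebra, and hence a quantum homogeneous space.

Fix $i$, and write $T=T_{i-1}$, $w=w_i$, $g=g_i$. Filter $T_i$ by $F_j=\sum_{l\le j}Tw^l$, with $F_{-1}=0$. We have $\Delta(w)\in w\otimes g+T\otimes H$, and $T_i$ is commutative. Therefore
\begin{equation}\label{lead}
\Delta(tw^j)\in\sum t_1w^j\otimes t_2g^j+F_{j-1}\otimes H\qquad(t\in T).
\end{equation}
In particular each $F_j$ is a right coideal. Now $F_j/F_{j-1}\cong T/I_j$, where
\[
I_j=\{t\in T:tw^j\in F_{j-1}\}.
\]
Let $t\in I_j$. The left side of \eqref{lead} lies in $F_{j-1}\otimes H$. Since $g$ is invertible, it follows that $\sum t_1w^j\otimes t_2\in F_{j-1}\otimes H$; that is, $\Delta(t)\in I_j\otimes H$. By Lemma \ref{simple}, each $I_j$ is $0$ or $T$.

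If all $I_j$ vanish, then $T_i=T[w]$ is a polynomial ring. Otherwise let $n$ be least with $I_n=T$, so that $n\ge1$. Then $w$ is a root of a monic polynomial $f\in T[x]$ of degree $n$, while $1,w,\dots,w^{n-1}$ are independent over $T$. Thus $T_i\cong T[x]/(f)$.

(3) By (1), $k\Gamma$ is obtained from a Laurent polynomial ring by adjoining roots of polynomials $x^n-1$. Now apply (2).
\end{proof}

\section{Linearisation and flatness}\label{tools}

\subsection{Matrix solutions of polynomial equations}
The first lemma is the construction of \cite{Ch}. We include the short proof.

\begin{lemma}\label{childs}
Let $U$ be a subspace of a commutative algebra, and let $\Phi$ be a finite sum of products of $n$ elements of $U$. Then there is a square matrix $L$ with entries in $U$ such that $L^n=\Phi I$.
\end{lemma}
\begin{proof}
We induct on the number of summands, the empty sum being trivial. Write $\Phi=u_1\cdots u_n+\Phi'$, and let $L'$ satisfy $(L')^n=\Phi'I$. Let $q$ be a primitive $n$th root of unity. On a basis $e_j$, $j\in\mathbb Z/n\mathbb Z$, define
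\[
Xe_j=u_je_{j+1},\qquad Ke_j=q^je_j.
\]
Then $X^n=u_1\cdots u_nI$, $K^n=I$ and $KX=qXK$. The two summands of $L=X\otimes I+K\otimes L'$ thus $q$-commute. The $q$-binomial theorem gives $L^n=X^n\otimes I+K^n\otimes(L')^n=\Phi I$.
\end{proof}

\begin{lemma}\label{pencil}
Let $C$ be a commutative algebra, and let $F_1,F_2$ be monic polynomials over $C$ of the same degree $n\ge1$. Let $U\subseteq C$ be the span of $1$ and their coefficients. Then there are $m\geq 1$, $d\in M_m(k)$ and $c\in M_m(U)$ such that $d^n=I$ and
\[
F_1(yd+c)=F_2(y)I\qquad\text{in }M_m(C[y]).
\]
\end{lemma}
\begin{proof}
The element $\Phi=F_1(Y)-F_2(y)$ of $C[Y,y]$ is a sum of products of $n$ elements of $kY+ky+U$, since $1\in U$. Take $L$ as in Lemma \ref{childs}. Write $L=YL_0-L_1$, with $L_0\in M_m(k)$ and $L_1\in M_m(ky+U)$. The coefficient of $Y^n$ in $L^n=\Phi I$ gives $L_0^n=I$. Put $Z=L_0^{-1}L_1=yd+c$. Then
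\[
\Phi I=L^{n-1}L_0(Y-Z)\qquad\text{in }M_m(C[y])[Y].
\]
The substitution $\sum K_jY^j\mapsto\sum K_jZ^j$ kills all left multiples of $Y-Z$. Hence $F_1(Z)=F_2(y)I$. The coefficient of $y^n$ in this identity gives $d^n=I$.
\end{proof}

\subsection{A criterion for faithful flatness}
Let $\GG=(k^\times)^r\times k^N$, with its group law written multiplicatively. For $\gamma\in\GG$ and $u\in\mathcal O(\GG)$ put $(\tau_\gamma u)(\delta)=u(\delta\gamma)$.

\begin{proposition}\label{criterion}
Let $P$ be an affine commutative domain which is a finite module over a subalgebra $R=\mathcal O(\GG)$. Let $\rho:P\to P\otimes H$ make $P$ a comodule algebra over a Hopf algebra $H$. Suppose that for each $\gamma\in\GG$ there is a nonzero finite dimensional representation $\pi_\gamma:H\to\End(V_\gamma)$ with
\begin{equation}\label{translate}
(\id\otimes\pi_\gamma)\rho(u)=\tau_\gamma(u)\otimes1\qquad(u\in R).
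\end{equation}
Then, for each character $\chi$ of $P$, the map $\iota=(\chi\otimes\id)\rho$ embeds $P$ as a quantum homogeneous space of $H$. Moreover $\epsilon\iota=\chi$ and $\Delta\iota=(\iota\otimes\id)\rho$.
\end{proposition}
\begin{proof}
The last two formulas are the comodule axioms. They show that $\iota(P)$ is a right coideal subalgebra.

\emph{Step 1: $\iota$ is injective.} Let $\delta\in\GG$ be the point defined by $\chi|_R$. For $u\in R$, \eqref{translate} gives $\pi_\gamma\iota(u)=u(\delta\gamma)I$. Since $\gamma$ is arbitrary, $R\cap\ker\iota=0$. Every nonzero ideal of the domain $P$ meets $R$ nontrivially, so $\ker\iota=0$. We identify $P$ with $\iota(P)$.

\emph{Step 2: Hopf modules are projective.} By a Hopf module we mean a left $P$-module and $H$-comodule $M$ with $\rho_M(bm)=\rho(b)\rho_M(m)$. Let $M$ be one which is finitely generated over $P$, of generic rank $e$. Let $V=V_\gamma$, and write $M\diamond V$ for $M\otimes V$ with the action
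\[
b\cdot(m\otimes v)=\sum b_0m\otimes b_1v.
\]
The map $m\otimes v\mapsto\sum m_0\otimes m_1v$ is bijective, with inverse $m\otimes v\mapsto\sum m_0\otimes S(m_1)v$. It gives an isomorphism of $P$-modules
\begin{equation}\label{untwist}
M^{\oplus\dim V}\cong M\diamond V.
\end{equation}

Fix a maximal ideal $\mathfrak m$ of $P$, lying over $\delta'\in\GG$, and put
\[
N_\gamma=(P\diamond V)/\mathfrak m\cdot(P\diamond V).
\]
By \eqref{untwist} applied to $P$, we have $\dim N_\gamma=\dim V$. Regard $N_\gamma$ as a $P$-module through multiplication on the first tensor factor; this commutes with the action above because $P$ is commutative. By \eqref{translate}, $\tau_\gamma(u)$ acts on $N_\gamma$ as the scalar $u(\delta')$, for each $u\in R$. So $N_\gamma$ is supported over the point $\delta'\gamma^{-1}$ of $\GG$.

The locus where $M$ is not locally free is a proper closed subset of $\operatorname{Spec}P$. Its image in $\GG$ is a proper closed subset, as $P$ is finite over $R$. Choose $\gamma$ so that $\delta'\gamma^{-1}$ avoids this image. Since $M\diamond V=(P\diamond V)\otimes_PM$, \eqref{untwist} yields
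\[
\dim V\cdot\dim(M/\mathfrak mM)=\dim(N_\gamma\otimes_PM)=e\dim N_\gamma=e\dim V.
\]
Thus $\dim M/\mathfrak mM=e$ for every $\mathfrak m$. As $P$ is a domain, $M$ is projective.

\emph{Step 3: faithful flatness.} Both $H$ and $H/P$ are Hopf modules. Each is the directed union of the Hopf submodules generated by its finite dimensional subcomodules. By Step 2 both are flat left $P$-modules. Flatness of $H/P$ implies that $X\to X\otimes_PH$ is injective for every right $P$-module $X$, so $H$ is faithfully flat on the left. For the other side, apply the same argument to the Hopf algebra $H^{\mathrm{op}}$ and its modules $V_\gamma^*$.
\end{proof}

\section{Construction of pointed Hopf algebras}\label{construct}

\subsection{The universal coaction of a triangular system}\label{universal}
Fix a triangular system $f_1,\dots,f_N$ in $P$, with the notation of \S\ref{systems}. We choose positive integers $w_1,\dots,w_N$ in turn, and give the monomial $z^\alpha x^\beta$ the \emph{weight} $\sum|\alpha_j|+\sum w_i\beta_i$. Let $W_i$ be the span of the monomials in $P_{i-1}$ of weight at most $w_i$. Take $w_i$ so large that $W_i$ contains all the coefficients of $f_i\in P_{i-1}[x_i]$. Each $W_i$ is finite dimensional and contains $1$.

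Let $\Lambda$ be an algebra. Call a homomorphism $\rho:P\to P\otimes\Lambda$ \emph{admissible} if, for all $i$ and $j$,
\begin{enumerate}
\item[(a)] $\rho(z_j)=z_j\otimes\zeta_j$, with $\zeta_j$ a central unit of $\Lambda$;
\item[(b)] $\rho(x_i)\in x_i\otimes d_i+W_i\otimes\Lambda$, where the $d_i$ commute pairwise;
\item[(c)] $\rho(f_i)=f_i\otimes1+1\otimes\varphi_i$, with $\varphi_i$ central in $\Lambda$.
\end{enumerate}
By (a) and (b), $\rho$ does not increase weights and maps $P_i$ into $P_i\otimes\Lambda$. Hence
\begin{equation}\label{stable}
\rho(W_i)\subseteq W_i\otimes\Lambda.
\end{equation}
Comparing coefficients of $x_i^{n_i}$ in (c) gives $d_i^{n_i}=1$.

There is a universal admissible homomorphism $\rho:P\to P\otimes H$. Indeed, write
\[
\rho(x_i)=x_i\otimes d_i+\sum_\mu\mu\otimes c_{i,\mu},
\]
with $\mu$ running over the monomials of $W_i$. Let $H$ have generators $\zeta_j^{\pm1},d_i,c_{i,\mu},\varphi_i$, and impose the relations expressing (a)--(c) and the commutativity of the $\rho(x_i)$. Every admissible homomorphism is then $(\id\otimes\theta)\rho$ for a unique algebra map $\theta:H\to\Lambda$.

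\begin{lemma}\label{hopf}
$H$ is an affine pointed Hopf algebra, and $\rho$ makes $P$ an $H$-comodule algebra. The group $G(H)$ is abelian, generated by the $\zeta_j$ and $d_i$.
\end{lemma}
\begin{proof}
By \eqref{stable}, $(\rho\otimes\id)\rho:P\to P\otimes(H\otimes H)$ is admissible, with parameters
\[
\zeta_j\otimes\zeta_j,\qquad d_i\otimes d_i,\qquad\varphi_i\otimes1+1\otimes\varphi_i.
\]
The identity map $P\to P\otimes k$ is also admissible. Universality gives algebra maps $\Delta$ and $\epsilon$. By uniqueness they make $H$ a bialgebra and $\rho$ a coaction. The $\zeta_j$ and $d_i$ are commuting invertible group-like elements; let $G$ be the group they generate.

Let $W$ be the span of the monomials of weight at most $\max(1,w_1,\dots,w_N)$. It is a finite dimensional comodule containing all $z_j^{\pm1}$ and $x_i$. Its matrix coefficients generate $H$, because (c) expresses $\varphi_i$ in terms of the other generators. Order the exponents $\beta$ lexicographically, with $\beta_N$ most significant. Since $W_i\subseteq P_{i-1}$,
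\[
\rho(z^\alpha x^\beta)\in z^\alpha x^\beta\otimes\zeta^\alpha d^\beta+\sum_{\beta'<\beta}P_0x^{\beta'}\otimes H.
\]
So every composition factor of $W$ is one-dimensional, afforded by an element of $G$. The same holds for the tensor powers of $W$.

As a comodule, $H$ is a sum of homomorphic images of these tensor powers. Hence its coradical is $kG$. The identity map is convolution invertible on $kG$, and therefore on $H$, by \cite[5.2.10]{Mo}.
\end{proof}

\begin{lemma}\label{modules}
For all $\xi\in(k^\times)^r$ and $\lambda\in k^N$ there is an admissible homomorphism with $\Lambda$ a full matrix algebra over $k$, $\zeta_j=\xi_j$ and $\varphi_i=\lambda_i$.
\end{lemma}
\begin{proof}
We define it on $P_i$ by induction, starting from $\Lambda=k$ and $z_j\mapsto\xi_jz_j$. Suppose that $\sigma:P_{i-1}\to P_{i-1}\otimes\Lambda$ satisfies the required conditions for all indices less than $i$. Let $C$ be the subalgebra generated by $P_{i-1}\otimes1$ and $\sigma(P_{i-1})$. It is commutative, since $P_{i-1}\otimes1$ is central.

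Write $f_i=\sum_la_lx_i^l$, and consider the monic polynomials over $C$
\[
F_1(y)=\sum_l\sigma(a_l)y^l,\qquad F_2(y)=\lambda_i+\sum_l(a_l\otimes1)y^l.
\]
Their coefficients lie in $W_i\otimes\Lambda$, by the choice of $W_i$ and the argument for \eqref{stable}. Lemma \ref{pencil} gives $d\in M_m(k)$, and a matrix $c$ with entries in $C\cap(W_i\otimes\Lambda)$, such that $F_1(x_id+c)=F_2(x_i)I$.

Put $\Lambda'=\Lambda\otimes M_m(k)$, so that $M_m(C[x_i])\subseteq P_i\otimes\Lambda'$. Define
\[
\sigma'(a)=\sigma(a)I\quad(a\in P_{i-1}),\qquad\sigma'(x_i)=x_id+c.
\]
Scalar matrices are central in $M_m(C[x_i])$, so $\sigma'$ is a homomorphism on $P_i$. It satisfies (b) with $d_i=1\otimes d$, which commutes with the earlier $d_l\in\Lambda\otimes1$. Finally,
\[
\sigma'(f_i)=F_1(x_id+c)=(f_i+\lambda_i)\otimes1.\qedhere
\]
\end{proof}

\subsection{Proofs of Theorem \ref{main} and Corollary \ref{cor}}

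\begin{proof}[Proof of Theorem \ref{main}]
In view of Theorem \ref{flag}, we may assume that $B$ is triangular, presented as in \eqref{pres}. Let $\chi$ be a character of $B$, viewed as a character of $P$. Subtracting constants from the $f_i$ with $i\notin J$, we may assume that $\chi(f_i)=0$ for all $i$.

Let $H$ be as in Lemma \ref{hopf}. By Lemma \ref{modules} and universality, the hypothesis \eqref{translate} holds for the subalgebra $R$ of \S\ref{systems}. So Proposition \ref{criterion} embeds $P$ as a quantum homogeneous space of $H$, with $\epsilon|_P=\chi$. By (c), $f_i$ is mapped to the central primitive element $\varphi_i$. Lemma \ref{quotient} now shows that $B$ is a quantum homogeneous space of $H/(\varphi_i:i\in J)$, and that this Hopf algebra has the stated properties.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
(1) After a linear change of variables and a rescaling, $f$ is monic in $x_N$. So the algebra is triangular.

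(2) In \eqref{pres} the $f_i$, $i\in J$, form a regular sequence, each being monic in a new variable. The ring $P$ is regular with free canonical module. Both assertions follow, the second by adjunction.
\end{proof}

\subsection{The Brown--Tabiri conjecture}\label{BTsec}
Let $g\in k[x]$ have degree $n\ge2$, with $g(0)=0$. The Hopf algebra $A(x,a,g)$ of \cite{BT} has generators $x,a^{\pm1}$. Its relations are the coefficients of the identity
\begin{equation}\label{BTrel}
g(x+ta)=g(x)+g(t)a^n,
\end{equation}
where $t$ is a central indeterminate. The element $a$ is group-like, and $\Delta(x)=x\otimes a+1\otimes x$.

Since $x+ta$ commutes with the left side of \eqref{BTrel}, we get $t[a,g(x)]+g(t)[x,a^n]=0$. As $n\geq 2$, it follows that $a^n$ and $g(x)$ are central. Given a second such polynomial $f$, of degree $m$, put
\[
H=\big(A(x,a,g)\otimes A(y,b,f)\big)/(a^n-b^m),\qquad A(g,f)=H/(g(x)-f(y)).
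\]
Both are pointed Hopf algebras.

\begin{proof}[Proof of Theorem \ref{BT}]
Make $P=k[X,Y]$ an $H$-comodule algebra by
\[
\rho(X)=X\otimes a+1\otimes x,\qquad\rho(Y)=Y\otimes b+1\otimes y.
\]
It is finite over $R=k[g(X),f(Y)]$. By \eqref{BTrel},
\[
\rho(g(X))=g(X)\otimes a^n+1\otimes g(x),
\]
and similarly for $f(Y)$.

Let $\lambda,\lambda'\in k$. Apply Lemma \ref{pencil} with $C=k$ to the monic scalar multiples of $g$ and $g+\lambda$. It gives matrices $d,c$ over $k$ with $d^n=I$ and $g(td+c)=(g(t)+\lambda)I$. Setting $t=0$ shows that $g(c)=\lambda I$. So $a\mapsto d$, $x\mapsto c$ defines a representation of $A(x,a,g)$.

Tensor it with the analogous representation of $A(y,b,f)$ for $\lambda'$. We obtain an $H$-module on which $a^n=b^m=1$, $g(x)=\lambda$ and $f(y)=\lambda'$. Thus \eqref{translate} holds. By Proposition \ref{criterion}, with $\chi$ evaluation at the origin, $k[x,y]$ is a polynomial ring and a quantum homogeneous space of $H$. The element $u=g(x)-f(y)$ is central, and $\Delta(u)=u\otimes a^n+1\otimes u$. Now apply Lemma \ref{quotient}.
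\end{proof}

\section{Complete intersections}\label{cisec}

\subsection{Existence of antipodes}
In the absence of a flag, we need a substitute for Lemma \ref{hopf}. An algebra is \emph{residually finite dimensional} if its ideals of finite codimension intersect in $0$. Over such an algebra, a one-sided inverse of a square matrix is two-sided.

\begin{lemma}\label{antipode}
Let $H$ be a residually finite dimensional bialgebra, generated by the matrix coefficients of a finite dimensional comodule $W$. Suppose that the coefficient matrix of $W$ and its transpose are invertible. Then $H$ is a Hopf algebra with bijective antipode.
\end{lemma}
\begin{proof}
Let $U=\bigoplus_{j\le m}W^{\otimes j}$. Its coefficient matrix $w_U\in\End(U)\otimes H$ is a direct sum of products of invertible matrices, so it is invertible.

Let $C_m$ be the coalgebra spanned by the entries of $w_U$. The convolution algebra $\operatorname{Hom}(C_m,H)=C_m^*\otimes H$ is a subalgebra of $\End(U)\otimes H$, and $w_U$ is the inclusion $C_m\to H$. For each finite dimensional quotient algebra $\Lambda$ of $H$, the image of $w_U^{-1}$ lies in $C_m^*\otimes\Lambda$. This is because a finite dimensional subalgebra containing a unit contains its inverse. Hence $w_U^{-1}\in C_m^*\otimes H$.

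These convolution inverses are compatible by uniqueness, and $H=\bigcup_mC_m$. So they define an antipode. The same argument with transposed matrices gives an antipode for $H^{\mathrm{cop}}$. Thus $S$ is bijective \cite[1.5.11]{Mo}.
\end{proof}

\subsection{The Hopf algebra}
We now prove Theorem \ref{ci}. Let $P=k[x_1,\dots,x_N]$, let $\chi$ be the prescribed character, and write $\bar f$ for the leading form of $f$. An equation of degree one can be eliminated together with a variable, and the remaining leading forms are still a regular sequence. So we may assume that $N\geq1$ and that all $f_i$ have degree at least $2$.

Extend the sequence to $f_1,\dots,f_N$, of degrees $n_i\ge2$, so that $\chi(f_i)=0$ and the $\bar f_i$ are a homogeneous system of parameters. Then $P$ is finite over $R=k[f_1,\dots,f_N]$. The algebra
\[
E=P/(\bar f_1,\dots,\bar f_N)
\]
is a graded Frobenius algebra, with top component $E_s=k\omega$. The $x_i$ form a basis of $E_1$.

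Consider homomorphisms $\rho:P\to P\otimes\Lambda$ satisfying
\begin{equation}\label{linear}
\rho(x_j)=1\otimes b_j+\sum_ix_i\otimes a_{ij},\qquad\rho(f_i)=f_i\otimes1+1\otimes\varphi_i,
\end{equation}
with each $\varphi_i$ central. The associated graded map sends $\bar f_i$ to $\bar f_i\otimes1$. So it induces a graded homomorphism $\bar\rho:E\to E\otimes\Lambda$, and $\bar\rho(\omega)=\omega\otimes D$ for some $D\in\Lambda$. In this section, call $\rho$ \emph{admissible} if it satisfies \eqref{linear} and $D$ is invertible.

As in \S\ref{universal}, there is a universal admissible homomorphism. Its coefficient algebra $\widetilde H$ is generated by the $a_{ij}$, the $b_j$ and $D^{-1}$. It is a bialgebra coacting on $P$, with $D$ group-like and the $\varphi_i$ primitive.

Let $H$ be the quotient of $\widetilde H$ by the intersection of the annihilators of all its finite dimensional modules. This intersection is a biideal, since these modules include $k$ and are closed under tensor products. So $H$ is a residually finite dimensional bialgebra, with the same finite dimensional modules as $\widetilde H$.

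\begin{lemma}\label{cihopf}
$H$ is a Hopf algebra.
\end{lemma}
\begin{proof}
Choose a basis $x_j'$ of $E_{s-1}$ with $x_ix_j'=\delta_{ij}\omega$. Write $\bar\rho(x_j')=\sum_ix_i'\otimes v_{ij}$, and put $a=(a_{ij})$, $v=(v_{ij})$. Applying $\bar\rho$ to $x_ix_j'=x_j'x_i=\delta_{ij}\omega$ gives
\[
a^{\mathrm t}v=v^{\mathrm t}a=DI.
\]
So $a$ and $a^{\mathrm t}$ have one-sided inverses, and hence are invertible. The comodule $W=(k1+\sum kx_i)\oplus kD^{-1}$ has a block triangular coefficient matrix, with diagonal blocks $1$, $a$ and $D^{-1}$. Now apply Lemma \ref{antipode}.
\end{proof}

\subsection{The modules}
The module built in the next proof is an instance of the construction in \cite{HUB}.

\begin{lemma}\label{cimodules}
For each $\lambda\in k^N$ there is an admissible homomorphism with $\Lambda$ a full matrix algebra over $k$ and $\varphi_i=\lambda_i$.
\end{lemma}
\begin{proof}
Let $Q=k[h,x_1,\dots,x_N,y_1,\dots,y_N]$ have the standard grading. Write $\tilde f_i$ for the homogenisation of $f_i$, and put
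\[
\Phi_i=\tilde f_i(h,y)-\tilde f_i(h,x)-\lambda_ih^{n_i}.
\]
Together with either $h,x_1,\dots,x_N$ or $h,y_1,\dots,y_N$, the $\Phi_i$ form a homogeneous system of parameters of $Q$. In particular they are a regular sequence. By Lemma \ref{childs} there is an $m_i\times m_i$ matrix $L_i$ of linear forms with $L_i^{n_i}=\Phi_iI$. Define $M_0=Q$ and
\[
M_i=\operatorname{coker}\big(L_i:M_{i-1}(-1)^{m_i}\to M_{i-1}^{m_i}\big).
\]

We claim that $M_i$ is a maximal Cohen--Macaulay module over $Q/(\Phi_1,\dots,\Phi_i)$, with Hilbert series
\[
m_1\cdots m_i/(1-t)^{2N+1-i}.
\]
Assume this for $i-1$. Then $\Phi_i$ is regular on $M_{i-1}$, so $L_i$ is injective. This gives the Hilbert series of $M_i$, and shows that the depth drops by at most one. Finally $\Phi_iI=L_i^{n_i}$ kills the cokernel. The claim follows.

So $M=M_N$ is a graded free module of finite rank over each of $k[h,x]$ and $k[h,y]$. Let $V\neq0$ be its component of degree zero. The Hilbert series shows that
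\[
M=k[h,x]\otimes V=k[h,y]\otimes V.
\]
In the first description, the $y_j$ act by commuting elements of $k[h,x]\otimes\End(V)$ of degree one, and they satisfy $\Phi_i=0$. Setting $h=1$ gives $\rho:P\to P\otimes\End(V)$ satisfying \eqref{linear} with $\varphi_i=\lambda_i$. Setting $h=0$ gives its associated graded map.

It remains to show that $D$ is invertible. On $M/hM$ we have $\bar f_i(x)=\bar f_i(y)$. Hence
\[
\overline M:=M/(h,\bar f_1(x),\dots,\bar f_N(x))M=E\otimes V
\]
is also free over $k[y]/(\bar f_1(y),\dots,\bar f_N(y))$, on any basis of $V$. For $0\ne v\in V$ we therefore have $0\ne\omega(y)v=\omega\otimes Dv$ in $\overline M$. So $D$ is injective, and hence invertible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ci}]
By Lemmas \ref{cihopf} and \ref{cimodules}, Proposition \ref{criterion} applies with $\GG=k^N$. It embeds $P$ as a quantum homogeneous space of $H$, with $\epsilon|_P=\chi$, and sends $f_i$ to the central primitive element $\varphi_i$. Apply Lemma \ref{quotient} to the ideal $(f_1,\dots,f_c)$.
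\end{proof}

\section{Examples}\label{examples}

\begin{example}\label{non}
\textbf{Curves which do not occur in the pointed case.}
The ring $k[t^3,t^4,t^5]$ is not Gorenstein. By Corollary \ref{cor}(2), it is not a quantum homogeneous space of a pointed Hopf algebra.

Smoothness does not remove the obstruction. Let $X$ be a smooth projective curve of genus $g\ge2$, and let $p\in X$ not be a Weierstrass point. Then $(2g-2)p$ is not a canonical divisor. So the affine curve $X\setminus\{p\}$ has nontrivial canonical bundle, and is excluded for the same reason.
\end{example}

\begin{example}\label{three}
\textbf{A quantum homogeneous space of no pointed Hopf algebra.}
Let
\[
B=k[x,y,z]/(x^2-2yz,\ y^2-2xz,\ z^2-2xy).
\]
A common zero of these quadrics satisfies $(xyz)^2=8(xyz)^2$, and so is the origin. Thus they form a regular sequence, and $B$ is a quantum homogeneous space by Theorem \ref{ci}. It is local, with Hilbert function $(1,3,3,1)$; let $\mathfrak m$ be its maximal ideal.

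Suppose that $B$ is triangular. The first nontrivial step in the chain is then $k[u]/(u^n)$, with $u\in\mathfrak m$ and $n\ge2$, and $B$ is free over it. So $n$ divides $8$, and $\dim u^{n-1}B=8/n$. Since $\mathfrak m^4=0$ and $\dim\mathfrak m^3=1$, this forces $n=2$ and $\dim uB=4$.

If $u\in\mathfrak m^2$ then $\dim uB\le2$. So $u$ has a nonzero linear term $\ell=\alpha x+\beta y+\gamma z$, and $u^2=0$ gives $\ell^2=0$. But
\[
\ell^2=2(\alpha^2+\beta\gamma)yz+2(\beta^2+\alpha\gamma)xz+2(\gamma^2+\alpha\beta)xy.
\]
Its vanishing gives $(\alpha\beta\gamma)^2=-(\alpha\beta\gamma)^2$, and then $\ell=0$, a contradiction. By Theorem \ref{main}, $B$ does not occur for any pointed Hopf algebra.
\end{example}

\section{Questions and Discussion}\label{open}

\subsection{Arbitrary Hopf algebras}
Example \ref{three} shows that Theorem \ref{main} fails without the word ``pointed''. For general Hopf algebras we have proved only sufficient conditions. The proof of Lemma \ref{cihopf} uses only the Frobenius property of $E$, whereas that of Lemma \ref{cimodules} needs a complete intersection.

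\begin{question}
Is an affine connected graded commutative algebra a quantum homogeneous space if and only if it is Gorenstein?
\end{question}

\subsection{Finiteness conditions}
We have made no attempt to control the growth of the Hopf algebras in \S\ref{construct}. By contrast, those in \cite{BG} and \cite{GZ} are noetherian of finite Gel'fand-Kirillov dimension.

\begin{question}
Which triangular algebras, and in particular which plane curves, are quantum homogeneous spaces of pointed Hopf algebras of finite Gel'fand-Kirillov dimension?
\end{question}

\end{document}
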